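# Can one scalar signal induce multiple unknown delays in coupled chaotic oscillators?

Claude

*Autonomous unpublished manuscript*

In multiple lag synchronization, each response variable follows its driver variable with its own time shift. Existing couplings need the delayed driver variables separately. We prove that for the Rössler system, the Hindmarsh-Rose neuron model and a Sprott system, one weighted sum of these variables is enough, even if the weights and the delays are unknown. The response converges exponentially from every initial state, and small noise causes a small error. The same channel can carry any finite number of relative delays. These results follow from a theorem that distinct bounded nonconstant solutions of each of the three oscillators are algebraically independent.

**Lead Paragraph**

**Time shifts between coupled oscillators have been proposed as carriers of information. For this purpose the receiver must not need to know the shifts, and it should not need a separate wire for each. Adding the shifted signals on one wire can destroy the message: a sum of delayed sinusoids of one frequency is just another sinusoid. We show that three standard nonlinear oscillators do not suffer this loss. An arbitrarily short record of the sum determines every term in it, and a coupling built on this fact gives each response variable the correct delay. The reason lies in the singularities of the signals at complex times, which cannot all cancel.**

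## I. Introduction

In lag synchronization [1], a response reproduces its driver after one time shift. Bhowmick, Ghosh, Roy, Kurths and Dana [2] introduced multiple lag synchronization (MLS), with a different shift for each variable, and proposed the shifts as information carriers. Their coupling, of open-plus-closed-loop type [3], gives local stability. It is built from the driver state at the prescribed lags, so the message is already available where the coupling is computed. Later multi-lag schemes converge in finite time and tolerate uncertain parameters [4], but they still use the delayed driver variables separately.

Related work treats parts of the single-channel problem. Several pairs of oscillators have been synchronized through a sum of known form [5]. One unknown delay and one unknown gain have been tracked in simulations, given a good initial guess [6]. Several channel delays have been estimated from the autocorrelation of a specially shaped chaotic waveform, with the delays on a grid [7]. Embedding theorems [8] concern generic measurements and do not decide whether a given linear sum is ambiguous.

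We remove the need for separate channels, known lags, known gains and a good initial state, for all three oscillators of Ref. [2]. To our knowledge, no earlier scheme has this guarantee for several lags.

The main step is algebraic independence of distinct solutions. Such results are known for the first Painlevé equation, and in various forms for generic Painlevé equations, generic vector fields and the Lotka-Volterra system [9]. We know of none for the oscillators treated here. Our proof uses an observation of Fournier, Levine and Tabor [10]: on distant sheets around a logarithmic singularity, a simpler equation takes over and produces new singularities. We make this rigorous and show that the new singularities tell solutions apart. The local coordinates follow Painlevé and the mirror systems of Ref. [11]. For convergent logarithmic expansions, see Ref. [12].

Section II derives the coupling from independence. Section III gives sufficient conditions for independence, and Section IV verifies them for the three oscillators. Section V states the limits of the result.

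## II. Design of coupling for MLS through one channel

Take a real polynomial driver and a possibly mismatched polynomial response,

$$\dot y=f(y),\qquad \dot x=\tilde f(x)+D,\qquad x,y\in\mathbb R^3. \tag{1}$$

The goal dynamics and the error are

$$g(t)=[y_1(t-\tau_1),\,y_2(t-\tau_2),\,y_3(t-\tau_3)]^T,\qquad e=x-g. \tag{2}$$

A solution is *entire* if it extends holomorphically to all complex times. We call the driver *separating* if the following hold.

**(S1)** For any $n$ distinct non-entire solutions defined near a common time, no nonzero polynomial in their $3n$ components vanishes identically.

**(S2)** The initial states of non-entire solutions form an open set. Every nonconstant real solution bounded on $\mathbb R$ is non-entire.

**Theorem 1.** *The Rössler system (16) with $b\ne0$, the Hindmarsh-Rose model (17) with $a>0$ and $drs(r-1)\ne0$, and the Sprott system (18) with $a\neq0$ are separating.*

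This is proved in Sections III and IV. No chaos or genericity is assumed.

### A. Three unknown lags

The response receives only

$$\xi(t)=\kappa_1y_1(t-\tau_1)+\kappa_2y_2(t-\tau_2)+\kappa_3y_3(t-\tau_3). \tag{3}$$

The gains and lags are unknown, apart from a bound $L$, as large as desired, such that

$$1/L\le|\kappa_i|\le L,\qquad |\tau_i-\tau_1|\le L. \tag{4}$$

Fix any window length $h>0$ and taps $\theta_1,\dots,\theta_{17}\in(0,h)$, and put $S(t)=(\xi(t-\theta_l))_{l=1}^{17}$. For a Hurwitz matrix $H$, the coupling is

$$D=\Gamma^{(2)}(S)-\tilde f(x)+H\big(x-\Gamma^{(1)}(S)\big). \tag{5}$$

Cancelling $\tilde f(x)$ is standard active control [13]. The task is to find one decoder $\Gamma=(\Gamma^{(1)},\Gamma^{(2)})$ that returns $(g,\dot g)$ for all gains and lags.

**Theorem 2.** *Let the driver be separating, and let $K$ be a compact invariant set without equilibria. For almost every choice of taps there is a Hölder continuous $\Gamma$ with the following property. For every driver orbit tending to $K$, all gains and lags obeying (4), and every $x(0)$, the error tends to zero exponentially. If measurable noise bounded by $\eta$ is added to $\xi$, then $\limsup|e|\le M\eta^\rho$, with fixed $M,\rho>0$.*

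*Proof.* Let $\phi(t,y_0)$ be the driver flow. By (S2), $K$ has a neighborhood $K'$, a finite union of closed balls, whose solutions are non-entire and exist for $|t|\le 2L+h$. Write $\sigma_i=\tau_i-\tau_1$. The eight unknowns $p=(y_0,\sigma_2,\sigma_3,\kappa)$ range over a compact semialgebraic set $\Pi$, given by $y_0\in K'$ and (4). Define

$$\Xi(p,\theta)=\sum_i\kappa_i\phi_i(-\sigma_i-\theta,y_0),\qquad G(p)=\Big(\big(\phi_i(-\sigma_i,y_0)\big)_i,\ \big(\dot\phi_i(-\sigma_i,y_0)\big)_i\Big). \tag{6}$$

Suppose $\Xi(p,\cdot)=\Xi(p',\cdot)$ on $(0,h)$, with $p,p'\in\Pi$. This is a linear relation among at most six distinct non-entire solutions. An $i$th component occurs exactly once on each side, with a nonzero coefficient. By (S1), the two solutions supplying it coincide and $\kappa_i=\kappa_i'$. Hence $G(p)=G(p')$.

We next use Sontag's sampling theorem [14]. If a signal depends analytically on $\theta\in(0,h)$ and on $d$ parameters in an open set, then for almost every choice of $2d+1$ taps, equal samples imply equal signals. (Two different signals agree at only countably many tuples of taps. The analytic set of such pairs and tuples therefore has dimension at most $2d$, and its projection to the taps has measure zero.)

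Thus $\Sigma(p)=(\Xi(p,\theta_l))_{l=1}^{17}$ determines $G(p)$ on $\Pi$. The Łojasiewicz inequality [15] turns an inclusion of zero sets of continuous subanalytic functions on a compact subanalytic set into a power bound. On $\Pi\times\Pi$ it gives

$$|G(p)-G(p')|\le M_0|\Sigma(p)-\Sigma(p')|^\rho,\qquad 0<\rho\le1. \tag{7}$$

Following McShane [16], define the six components of $\Gamma$ by

$$\Gamma_j(S)=\min_{p\in\Pi}\big[G_j(p)+M_0|S-\Sigma(p)|^\rho\big]. \tag{8}$$

This map is $\rho$-Hölder, and $\Gamma\circ\Sigma=G$ on $\Pi$ by (7).

The coupled response obeys a forced linear equation, so it exists for all positive times. Once $y(t-\tau_1)$ stays in $K'$, we have $\Gamma(S)=(g,\dot g)$ and exactly $\dot e=He$. Noise adds a forcing of size $O(\eta^\rho)$. ∎

The gains can be appended to $G$ and recovered with the same type of error bound. So can $\sigma_2,\sigma_3$ if $K$ has no periodic orbit of period at most $2L$, since by compactness a small enough $K'$ then contains no point of such a period either.

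Some hypothesis on the driver is needed. For the Lorenz system, changing the signs of $y_1,y_2,\kappa_1,\kappa_2$ changes $g$ but not $\xi$.

### B. Any number of lags

The number of delays need not be limited by the number of variables. Consider

$$\xi(t)=\kappa_0+\sum_{j=1}^n\boldsymbol\kappa_j\cdot y(t-\tau_j),\qquad \tau_1<\dots<\tau_n,\quad \boldsymbol\kappa_j\in\mathbb R^3\setminus\{0\}. \tag{9}$$

**Theorem 3.** *Let $y$ be a nonperiodic solution of a separating driver, bounded on $\mathbb R$. Among representations (9) by solutions bounded on $\mathbb R$, the signal on any interval determines $n$, all gains, all lag differences and every $y(\cdot-\tau_j)$. Among those with at most $n$ terms, almost every choice of $8n+7$ taps suffices.*

*Proof.* The solutions $y(\cdot-\tau_j)$ are distinct and non-entire, so $\xi$ is not constant. The solution $\tilde y$ in a second representation is therefore nonconstant and non-entire. By (S1), $y(\cdot-\tau_1)$ equals one of the shifted copies of $\tilde y$. After absorbing a common shift into the lags we may take $\tilde y=y$, and (S1) lets us compare coefficients. For the last claim, apply the sampling theorem to the $3+(n-1)+(3n+1)$ parameters, allowing zero gains. ∎

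A shift common to all lags can never be determined, because the driver is autonomous.

### C. Number of inputs

The coupling (5) acts on all three response equations. This cannot be avoided, even if the full driver state and the lags are known.

**Theorem 4.** *Take a driver from Theorem 1, on a bounded orbit whose limit set contains a nonperiodic orbit. Let the three lags be distinct. If any coupling achieves $e\to0$, then $\ell\cdot D\not\to0$ for every constant vector $\ell\ne0$.*

*Proof.* Put $\Delta_i=f_i(y(t-\tau_i))-\tilde f_i(g)$, so that $\dot e=\tilde f(x)-\tilde f(g)+D-\Delta$. If $\ell\cdot D\to0$, the integral of $\ell\cdot\Delta$ over a moving window of any fixed length tends to zero. Hence $\ell\cdot\Delta\equiv0$ on every orbit of the limit set.

By (S1), applied to the nonperiodic orbit, this is a polynomial identity in the nine variables $y_j(t-\tau_i)$. Each $f_i$ depends on some $y_j$ with $j\ne i$, and the variable $y_j(t-\tau_i)$ then occurs only in $\Delta_i$. So $\ell=0$. ∎

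## III. Conditions for independence

Time and state are now complex. We write the driver as $\dot z=F(z)$ after a polynomial change of variables with polynomial inverse, which preserves (S1) and (S2).

### A. Logarithmic singularities

**(C1)** There is a substitution $z=\chi(u,q,w)$, polynomial in $u,1/u,q,w$, with nonzero Jacobian for $u\neq 0$ and with $z_1$ a negative power of $u$, that gives

$$u^{m-1}\dot u=A,\qquad u^{m-1}\dot q=\lambda A/u+B,\qquad u^{m-1}\dot w=C. \tag{10}$$

Here $m\in\{1,2\}$, $\lambda\ne0$, the functions $A,B,C$ are polynomials in $(u,q,w)$, and $A(0,q,w)$ is a constant $A_0\ne0$.

With $v=q-\lambda\log u$, this becomes

$$\frac{d}{du}(t,v,w)=\frac{(u^{m-1},B,C)}{A}. \tag{11}$$

We also use scalings with positive integer weights,

$$T=\epsilon^{-m}(t-t_0),\quad Z_i=\epsilon^{\omega_i}z_i,\quad U=u/\epsilon,\quad Q=\epsilon^\alpha q,\quad W=\epsilon^\beta w. \tag{12}$$

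Give $u$ the weight $-1$. A scaling is *admissible* if $F_i,\chi_i,A,B,C$ have weighted degrees at most $\omega_i+m,\ \omega_i,\ 0,\ \alpha+1,\ \beta+1$, respectively, and the scaled $\chi$ keeps a nonzero Jacobian at $\epsilon=0$. The scaled system is then polynomial in $\epsilon$ and has the form (10), with $\epsilon^\alpha\lambda$ in place of $\lambda$. At $\epsilon=0$ we call it the *limit system*. A prime denotes $d/dT$.

**Lemma 1.** *(a) For any data $(t_0,v_0,w_0)$, exactly one solution of (11) tends to these data as $u\to0$ with bounded argument. It defines $z(t)$ on sectors around $t_0$ of any prescribed opening and small enough radius. We call $t_0$ a* standard singularity. *The radius is locally uniform, and the solution of (11) is holomorphic, in the data and in $\epsilon$, including $\epsilon=0$.*

*(b) A standard singularity reached along a path persists under small changes of the initial state and of $\epsilon$. Its data vary holomorphically.*

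*Proof.* On a sector in $u$, with $v,w,\epsilon$ bounded, $A\to A_0$ as $u\to0$. The right side of (11) and its derivatives in $v,w$ are bounded by a power of $|\log u|$, which is integrable along radii. For small radius, Picard iteration gives existence, uniqueness and holomorphic dependence. Moreover,

$$t-t_0=u^m(1+o(1))/(mA_0)$$

uniformly. So $\log u\mapsto\log(t-t_0)$ is invertible on a slightly smaller sector, which proves (a).

For fixed small $u_1$, the map from the data to $(t,v,w)(u_1)$ is close to the identity, hence locally biholomorphic. A nearby solution crosses $u=u_1$ at nearby $(t,v,w)$, because $\dot u\ne0$. This proves (b). ∎

### B. The nearest singularity

**(C2)** For some admissible scaling, call $z_j$ *slow* if $F_j$ has weighted degree at most $\omega_j$. Every nonzero solution of the limit system whose slow variables vanish has a singularity, and all its singularities are standard.

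**Lemma 2.** *Assume (C1) and (C2). A solution holomorphic in a disc is regular or has a standard singularity at each boundary point. An entire solution bounded on $\mathbb R$ is $O(e^{k|\operatorname{Im}t|})$ for some $k$.*

*Proof.* We use a rescaling argument of Zalcman's type [17]. Let $\delta(t)$ be the distance to the boundary, with $\delta=\infty$ for an entire solution. Put

$$\Lambda=1+\delta^{-1/m}+\sum_{\rm slow}|z_j|^{1/\omega_j}.$$

We claim that $\max_i|z_i|^{1/\omega_i}=O(\Lambda)$. Otherwise there are times $t_n$ at which this maximum, called $1/\epsilon_n$, exceeds $n\Lambda$. Scale about $t_n$ with $\epsilon_n$. The scaled solutions are holomorphic for $|T|<n^m$. A subsequence of their initial states converges to a nonzero point whose slow variables vanish. By (C2) and Lemma 1(b), they have singularities at bounded $T$, a contradiction.

Let $\Omega=3\omega_1\omega_2\omega_3$ and $J=\sum_{\rm slow}|z_j|^{\Omega/\omega_j}$. The claim and the definition of slow variables give

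$$|dJ|\le{\rm const}\cdot(1+\delta^{-\Omega/m}+J)\,|dt|. \tag{13}$$

For an entire solution, Gronwall's inequality on vertical lines, together with the claim, proves the growth bound.

On a radius ending at a boundary point $t_0$, (13) gives $J=O(\delta^{1-\Omega/m})$. Hence all $z_i$ are $O(\delta^{-\omega_i/m})$, and the slow ones are $o(\delta^{-\omega_i/m})$. Take $t_n\to t_0$ on this radius and scale about $t_0$ with $\epsilon_n^m=t_n-t_0$. The scaled solutions are holomorphic in $|T-1|<1$. A subsequence of their values at $T=1$ converges to a point whose slow variables vanish. By (C2) and Lemma 1(b), the limit solution is holomorphic in the same disc.

If it is regular at $T=0$, so are the scaled solutions for large $n$. Otherwise it has a standard singularity there. Each scaled solution with large $n$ then has one at a point $T_n\to0$, with a sector of fixed radius. If $T_n\ne0$, this sector continues the solution through $T=0$, and $t_0$ is regular. If $T_n=0$, then $t_0$ is standard. ∎

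### C. Singularities on distant sheets

The last two conditions refer to an admissible scaling with $\alpha<\beta$, which may differ from that in (C2). Consider the limit solution with data $(0,1,0)$. On a ray from $T=0$ it has one branch if $m=1$. It has two if $m=2$, distinguished by the sign of $U$.

**(C3)** Along some segment $(0,T_1]$, one branch is regular until it reaches a standard singularity at $T_1$. The other branch, if any, is regular on the whole segment. The location $T_1(V,W)$ of this singularity for data $(0,V,W)$ has both partial derivatives nonzero at $(1,0)$.

**(C4)** For each $k\ge1$, the first branch continues along some path to a standard singularity at $kT_1$. By Lemma 1, this persists for the scaled solution with data $(0,1+o(1),\epsilon^\beta w_0)$, where $w_0$ is fixed and $\epsilon\to0$. We require the unscaled data there to satisfy

$$t_k-t_0=\epsilon^m(kT_1+o(1)),\qquad w_k-w_0=\epsilon^\nu(k\gamma+o(1)), \tag{14}$$

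with $\gamma\ne0$ and an integer $\nu\ne m$, both independent of $k$.

These conditions describe the distant sheets of every standard singularity. For a large integer $N$, choose $\epsilon$ of fixed argument with $2\pi iN\lambda\epsilon^\alpha=1$. Turn around $t_0$ on a sufficiently small circle until

$$\log u=2\pi iN+\log\epsilon+\log U,$$

with $\arg U$ as on the first branch in (C3). The limits of $Q-\epsilon^\alpha\lambda\log U$ and of $\epsilon^\beta w$ give the scaled data

$$V=1+\epsilon^\alpha(v_0+\lambda\log\epsilon),\qquad W=\epsilon^\beta w_0. \tag{15}$$

They tend to $(1,0)$ as $N\to\infty$. By Lemma 1 we can then move outward and follow the paths of (C3) and (C4), staying within $O(|\epsilon|^m)$ of $t_0$.

**Lemma 3.** *Assume (C1)–(C3). Finitely many distinct non-entire solutions can be continued along a common path to a point where exactly one has a standard singularity and the others are regular.*

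*Proof.* Take the largest disc about the common time in which all are holomorphic. At some boundary point $t_0$ at least one is singular, and by Lemma 2 every singularity there is standard. Fix one singular solution. For any other, the ratio of its $u$ to that of the fixed one tends to $1$, or possibly to $-1$ if $m=2$.

Call the solutions with limit $1$ *aligned*, and choose their values of $\log u$ to agree asymptotically. By uniqueness in Lemma 1, their data $(v_j,w_j)$ are distinct.

Pass to sheet $N$ and follow the segment of (C3). For large $N$, the solutions regular at $t_0$ remain regular. The singular solutions that are not aligned follow the second branch, so they are regular along the segment and near $T_1$.

The aligned solutions have singularities near $T_1$, located by one holomorphic function of $(V,W,\epsilon)$. By (15), the locations for solutions $j$ and $l$ differ by

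$$(\partial_VT_1+o(1))\,\epsilon^\alpha(v_j-v_l)+(\partial_WT_1+o(1))\,\epsilon^\beta(w_j-w_l).$$

Since $\alpha<\beta$, this is nonzero for large $N$. Stop at a fixed point shortly before $T_1$ and go straight to the nearest of these singularities. This last piece avoids the others and lies in their sectors. ∎

**Lemma 4.** *Assume (C1), (C3) and (C4), and let $z$ have a standard singularity at $t_0$. If $P(t,z)$ is polynomial in $z$, with coefficients holomorphic near $t_0$, and $P(t,z(t))\equiv0$, then $P=0$.*

*Proof.* Suppose $P\ne0$. Since $\chi$ has nonzero Jacobian, substitution gives a nonzero finite sum $\sum u^{-i}q^jR_{ij}(t,w)$. Let $R$ be the nonzero coefficient with the largest $i$ and, for that $i$, the largest $j$.

The identity persists under continuation near $t_0$. At a standard singularity, $u\to0$, $q\sim\lambda\log u$, and $w$ converges. Dividing by the leading monomial therefore gives $R(t_k,w_k)=0$ at every point (14).

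Expand $R=\sum r_{ij}(t-t_0)^i(w-w_0)^j$, where $j$ is bounded. Among the nonzero terms, $mi+\nu j$ takes its minimum on a finite set $\mathcal M$. Divide by this power of $\epsilon$ and let $N\to\infty$ with $k$ fixed. We obtain

$$\sum_{(i,j)\in\mathcal M}r_{ij}T_1^i\gamma^jk^{i+j}=0\qquad(k=1,2,\dots).$$

The exponents $i+j$ are distinct on $\mathcal M$, because $\nu\ne m$. A nonzero polynomial thus has infinitely many roots, a contradiction. ∎

### D. Independence

Conditions (C1)–(C4) now give (S1) by induction on $n$, the case $n=0$ being trivial. Continue a polynomial relation to the point given by Lemma 3. Regard it as a polynomial in the one singular solution. Its coefficients are polynomials in the other solutions, so they are holomorphic there. By Lemma 4 they vanish identically, and by induction they are zero polynomials.

By Lemma 2, a non-entire solution has a standard singularity on its circle of convergence. Lemma 1(b) then gives the openness in (S2).

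It remains to show that an entire solution, real and bounded on $\mathbb R$, is constant. By Lemma 2 and the Paley-Wiener-Schwartz theorem [18], the Fourier transform of each component has compact support, symmetric about zero. Let $\operatorname{bw}$ denote the largest frequency in the support, with $\operatorname{bw}0=0$. We use three facts:

- For nonzero real functions, $\operatorname{bw}(\varphi\psi)=\operatorname{bw}\varphi+\operatorname{bw}\psi$. This is the theorem that convex hulls of compact supports add under convolution [18].
- For real $k$, $\operatorname{bw}(\dot\varphi+k\varphi)=\operatorname{bw}\varphi$, since the multiplier vanishes at no nonzero real frequency.
- A bounded function with $\operatorname{bw}=0$ is constant.

We complete this step separately for each example.

## IV. Examples

### A. Rössler system

The driver is

$$\dot y_1=-y_2-y_3,\quad \dot y_2=y_1+by_2,\quad \dot y_3=c+y_3(y_1-d). \tag{16}$$

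Take $z=(z_1,q,w)=\big(y_1,\ y_2,\ \tfrac12(y_1^2+y_2^2)+y_3-dy_1\big)$. Then

$$\dot z_1=\tfrac12(z_1^2+q^2)-w-dz_1-q,\quad \dot q=z_1+bq,\quad \dot w=bq^2+dq+c.$$

With $u=1/z_1$, (C1) holds for $m=1$, $\lambda=-2$ and $A=-\frac12+du-u^2(\frac12q^2-q-w)$.

The weights $(1,1,2)$, with $\alpha=1$ and $\beta=2$, are admissible, and $q,w$ are slow. In the limit system $Q,W$ are constant and $Z_1'=\frac12(Z_1^2+Q^2)-W$. For $Q=W=0$, the nonzero solutions are $-2/(T-T_*)$. This gives (C2).

For data $(0,V,W)$ we have $Z_1=-\zeta\cot(\zeta T/2)$, where $\zeta^2=V^2-2W$. Thus $T_1=2\pi(V^2-2W)^{-1/2}$, which gives (C3).

For data $(0,1,0)$ the poles are at $2\pi k$. Along a path to the $k$th pole, $Q\to1$ as $\epsilon\to0$, with a uniform logarithmic bound at the ends. Therefore

$$w_k-w_0=\epsilon^{-1}\!\int(bQ^2+\epsilon dQ+\epsilon^2c)\,dT=\epsilon^{-1}(2\pi bk+o(1)).$$

This is (C4), with $\nu=-1$.

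Finally, consider a bounded real entire solution. Since $y_1y_3=\dot y_3+dy_3-c$, either $y_3\equiv0$ or $\operatorname{bw}y_1=0$. In the first case $\ddot y_2-b\dot y_2+y_2=0$, which has no nonzero bounded solution for $b\ne0$. In the second case $y_1$, then $y_2$, and then $y_3$ are constant.

### B. Hindmarsh-Rose model

The driver is

$$\dot y_1=y_2-ay_1^3+by_1^2-y_3+I,\quad \dot y_2=c-dy_1^2-y_2,\quad \dot y_3=r[s(y_1+y_R)-y_3], \tag{17}$$

with $y_R=1.6$ in Ref. [2]. Multiplying $y$ by $\sqrt a$ and renaming constants, we may assume $a=1$. Take $z=(z_1,q,w)=(y_1,\ y_2-y_3+I,\ y_3)$. Then

$$\dot z_1=q-z_1^3+bz_1^2,\qquad \dot w=rs(z_1+y_R)-rw,$$

$$\dot q=-dz_1^2-rsz_1-q+(r-1)w+{\rm const}.$$

With $u=1/z_1$, (C1) holds for $m=2$, $\lambda=-d$ and $A=1-bu-qu^3$.

Write $Z=Z_1$. The weights $(1,3,3)$ are admissible and make $q,w$ slow. When these vanish, the limit equation is $Z'=-Z^3$, with nonzero solutions $[2(T-T_*)]^{-1/2}$. This gives (C2).

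For (C3) and (C4) we use the admissible weights $(1,3,5)$, so that $\alpha=3$ and $\beta=5$. For data $(0,V,W)$, the limit equation is

$$Z'=V+(r-1)WT-Z^3.$$

*The two branches.* Set $(V,W)=(1,0)$ and $T=i\zeta$ with $\zeta>0$, so that $dZ/d\zeta=i(1-Z^3)$. The branches come in from infinity with arguments $-\pi/4$ and $3\pi/4$. A blow-up at $\zeta_1$ has $Z^{-2}\sim2i(\zeta-\zeta_1)$, so it occurs in the first or third quadrant.

The field points into the second quadrant along both of its edges, and the origin can be reached only from below. The second branch therefore stays in that quadrant and never blows up.

The field points into the fourth quadrant along its edges, except on $[0,1]$. A primitive of $1/(1-Z^3)$ has bounded imaginary part in this quadrant, since its only boundary singularity is a logarithm with real coefficient. Along a solution this imaginary part equals $\zeta$ plus a constant. The first branch must therefore leave the quadrant, and it does so through $[0,1)$.

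By the symmetry $(\zeta,Z)\mapsto(-\zeta,\bar Z)$, this branch returns to infinity in the first quadrant. Its path, closed by a large arc, circles only the root $Z=1$, clockwise. With $\Phi=1-Z^3$, residues give

$$T_1=\int\frac{dZ}{\Phi}=\int\frac{Z\,dZ}{\Phi}=\frac{2\pi i}{3}.$$

*The derivatives.* Scaling gives $T_1(V,0)=V^{-2/3}T_1$, so $\partial_VT_1\ne0$. Differentiating the equation for $dT/dZ$ gives $\partial_WT_1=(1-r)\int T\Phi^{-2}dZ$. We integrate by parts using

$$\frac1{\Phi^2}=\frac{d}{dZ}\frac{Z}{3\Phi}+\frac2{3\Phi},\qquad \frac Z{\Phi^2}=\frac{d}{dZ}\frac{Z^2}{3\Phi}+\frac Z{3\Phi}.$$

The boundary terms vanish, and $\partial_WT_1=(1-r)(T_1^2/3-T_1/9)\ne0$. This gives (C3).

*The drift of $w$.* Insert $k-1$ extra clockwise turns about $Z=1$. Then $\int dT=\int Z\,dT=kT_1$. For small $\epsilon$, the square-root singularities of $Z$ at the ends are uniformly integrable. Solving the linear equation for $w$ gives

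$$w_k-w_0=\epsilon(rs\,kT_1+o(1)).$$

This is (C4), with $\nu=1\ne m$.

For a bounded real entire solution, the three equations give $\operatorname{bw}w=\operatorname{bw}z_1$, then $\operatorname{bw}q\le2\operatorname{bw}z_1$, and then $3\operatorname{bw}z_1\le2\operatorname{bw}z_1$. So the solution is constant.

### C. Sprott system

The driver in the circuit of Ref. [2] is

$$\dot y_1=-ay_2,\quad \dot y_2=y_1+y_3,\quad \dot y_3=y_1+y_2^2-y_3. \tag{18}$$

Take $z=\big((y_2-a/2)/6,\ (y_1+y_3)/6,\ y_1/3-a^2/24\big)$. Then

$$\dot z_1=z_2,\quad \dot z_2=6z_1^2-z_2+z_3,\quad \dot z_3=-2az_1-a^2/6.$$

*The substitution.* Put $z=(u^{-2},\,-2A/u^3,\,q+2a/u)$, where $A=1+\sum_{j=1}^6A_ju^j$. The coefficients $A_1,\dots,A_5$ may depend on $q$, and $A_6$ is a new variable. The first and third equations become

$$\dot u=A,\qquad \dot q=2a(A-1)/u^2-a^2/6,$$

and the second becomes

$$2u^7\dot A_6=6(A^2-1)-u\,\partial_u(A^2)-2uA-2au^3-qu^4-2u(\partial_qA)\dot q. \tag{19}$$

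On the right, $A_j$ enters the coefficient of $u^j$ with the factor $2(6-j)$. We cancel the orders $1$ to $5$ successively. This gives $A_1=1/5$, constants $A_2$ and $A_3$, and

$$A_4=q/4+{\rm const},\qquad A_5=(1-A_1)A_4+{\rm const}=q/5+{\rm const}.$$

The last term of (19) contributes only constants up to order $u^6$. The coefficient of $u^6$ is therefore $-2A_5+{\rm const}$. Up to polynomial terms,

$$\dot q=\lambda/u,\qquad \dot A_6=(\mu-q/5)/u,$$

where $\lambda=2a/5$ and $\mu$ is constant. Hence $w=A_6-\mu q/\lambda+q^2/(4a)$ has a polynomial derivative. The Jacobian of $\chi$ is $\pm4$, and (C1) holds with $m=1$.

*The limit system.* The weights $\omega=(2,3,3)$, $\alpha=3$, $\beta=6$ are admissible: $A$, $\dot q$ and $\dot w$ have weighted degrees at most $0$, $2$ and $7$, and the Jacobian is unchanged. The variable $z_3$ is slow. The scaled system is

$$Z_1'=Z_2,\quad Z_2'=6Z_1^2+\epsilon(Z_3-Z_2),\quad Z_3'=O(\epsilon^2).$$

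At $\epsilon=0$, the solution with data $(T_*,V,W)$ has $Z_3=V$ and $Z_2^2-4Z_1^3=8W-2V^2/a$. Thus $Z_1$ is the Weierstrass function

$$Z_1=\wp(T-T_*;0,g_3),\qquad g_3=2V^2/a-8W.$$

With $V=0$, this family includes every nonzero solution of $Z_1''=6Z_1^2$, based at any of its poles. This gives (C2).

At $(V,W)=(1,0)$, let $T_1$ be a shortest period. It varies as $g_3^{-1/6}$, which gives (C3). There is a pole at each $kT_1$.

*The drift of $w$.* The data $(V_k,W_k)$ at the singularity near $kT_1$ are holomorphic in $(V,W,\epsilon)$, and equal $(V,W)$ at $\epsilon=0$. Put

$$E=Z_2^2-4Z_1^3+\epsilon\big(\tfrac45Z_1Z_2-2Z_1Z_3\big).$$

Direct differentiation gives $E'=-\frac65\epsilon E+O(\epsilon^2)$ away from the poles.

Evaluate $(Z_3,E)$ near each of the two singularities, at the same fixed small $U$ and the same $\log U$. Both values are given by one holomorphic function of the respective data and $\epsilon$. At $\epsilon=0$ this function is $(V,\,8W-2V^2/a)$. Integrating between the two points shows that $V_k-V=O(\epsilon^2)$ and

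$$8(W_k-W)=\frac{12}{5a}\,\epsilon\,(kT_1+o(1)).$$

This is (C4), with $\nu=-5$ and $\gamma=3T_1/(10a)$.

For a bounded real entire solution, $\operatorname{bw}z_2=\operatorname{bw}z_3=\operatorname{bw}z_1$. The second equation then gives $2\operatorname{bw}z_1\le\operatorname{bw}z_1$, so the solution is constant. This completes the proof of Theorem 1. ∎

## V. Conclusion

For the Rössler, Hindmarsh-Rose and Sprott oscillators, one scalar signal with unknown gains and unknown lags induces MLS from every initial state of the response. For a nonperiodic driver, such a signal can carry any finite number of relative delays without ambiguity. Distinct lags on a chaotic orbit require three inputs, so the design is minimal in both channels and inputs.

The coupling of Ref. [2] applies to any smooth model, whereas ours needs a separating driver whose equations are known. The lags are constant. We have not estimated $M$ and $\rho$, and the decoder may be sensitive to noise when the window is short. No simulation or experiment is reported.
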